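\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{algorithm}{Algorithm}
\newcommand{\Ep}{\mathrm{E}}
\newcommand{\En}{\mathbb{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\smin}{\underline{s}}
\newcommand{\smax}{\overline{s}}

\title{Sharp Sparsity Conditions for Confidence Bands in High Dimensional
Linear Models with Error-in-variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider inference on a set $S$ of coefficients in a linear model whose $p$
covariates are observed with error. Belloni, Chernozhukov and Kaul obtained a
uniform linear representation under $\max(s,k)\log(np)=o(\sqrt n)$, where $s$ is
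the sparsity of the coefficients and $k$ is that of the relevant columns of the
inverse covariance matrix. We find the necessary and sufficient condition for
this representation, for all $p$, all $S$ and all $s,k\ge3$. With
$\Lambda=\log(2|S|)$ and $\ell=\log(e+p\Lambda/n)$, it reads
\[
\min(s,k,\sqrt{p\Lambda})\,\ell=o(\sqrt n)\qquad\text{and}\qquad
\max(s,k)\,\ell\,\Lambda=o(n).
\]
For $p\ge n^{1+\epsilon}$ this boundary is reached by a polynomial-time estimator
that does not know $s$ or $k$.

Simultaneous confidence bands need less. We construct bands of optimal width under
$\min(s,k)\log(np)=o(\sqrt{n\Lambda})$, with no restriction on $\max(s,k)$, and
show that this order cannot be improved when $p\ge n^{1+\epsilon}$. The main tool
is a thresholded Neumann series that solves the population moment equations to
accuracy $\sqrt{\log(np)/n}$ in the sup-norm without any sparsity.

\medskip\noindent\emph{Keywords:} error-in-variables, simultaneous inference,
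sparsity double robustness, minimax lower bounds.
\end{abstract}

\section{Introduction}

Regressions with more covariates than observations are routine in economics and in
genetics, and the covariates in such studies are often noisy or partly missing.
Sparsity makes it possible to estimate the coefficients. Confidence statements
usually require much more sparsity than estimation does, and they also require it
of the design. It is therefore useful to know which of these requirements come
from the method and which come from the problem.

This paper answers that question for the linear model with error-in-variables.
Rates of estimation in this model are well understood \cite{LW,RT,BRT}. Inference
was developed by Belloni, Chernozhukov and Kaul \cite{BCK}. Let the coefficient
vector $\beta_0\in\mathbb R^p$ be $s$-sparse, and let the columns of the inverse
covariance matrix indexed by $S$ be $k$-sparse. Theorem~1 of \cite{BCK} gives an
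estimator whose errors, multiplied by $\sqrt n$, equal normalized sums of
orthogonal scores uniformly over $S$, up to a remainder of order
\begin{equation}\label{eq:old}
(1+\|\beta_0\|)\,\frac{\max(s,k)\log(np)}{\sqrt n}.
\end{equation}
Their simultaneous bands need this remainder to vanish at a suitable speed, and
also $\log^7|S|=o(n)$.

Our main contribution is to replace \eqref{eq:old} by
\begin{equation}\label{eq:new}
(1+\|\beta_0\|)\left\{\frac{\min(s,k)\log(np)}{\sqrt n}
+\sqrt{\frac{\max(s,k)\log(np)\log(2|S|)}{n}}\right\}
\end{equation}
and to determine exactly when a negligible remainder is possible. For
$p\ge n^{1+\epsilon}$ it is possible if and only if the expression in braces
tends to zero. For smaller $p$ the logarithms in \eqref{eq:new} are no longer the
right ones, and Theorem~\ref{thm:exact} gives the exact condition for every $p$.
For one coefficient and $p\asymp n$, for instance, it is $\min(s,k)=o(\sqrt n)$
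and $\max(s,k)=o(n)$. We also construct confidence bands that remain valid when
one of the two vectors is completely dense.

Several earlier results are close to ours. Inference with mismeasured or missing
covariates is studied in \cite{WWBS,LLM} under restrictions on both nuisance
vectors. Cross-fitting \cite{DML} leads to a condition on the product of the two
rates, here $\sqrt{sk}\log p=o(\sqrt n)$; see \cite{KS} for its use with
mismeasured controls. Without measurement error, and for one functional under a
Gaussian design, the first term of \eqref{eq:new} is known to be necessary
\cite{CG,JM18}, and Bellec and Zhang \cite{BZ} prove efficiency under
$\min(s,k)\log p=o(\sqrt n)$ and $\max(s,k)\log p=o(n)$. Dense coefficients are
treated in \cite{BFZ}, and \cite{BCNZ,LWW} obtain root-$n$ inference when one of
two conditional mean models is sufficiently sparse. These upper bounds use
Gaussianity or conditional mean restrictions in the observed variables. With
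measurement error the residual is correlated with the observed design, so one
cannot condition on the design. Our upper bounds use only unconditional moments
and subgaussian tails. To our knowledge the exact condition is new even without
measurement error.

The construction rests on one observation. The sup-norm constraints that
\cite{JM14} and \cite{LWW} impose within the sample can be met for the
\emph{population} moments, at the same rate and with no sparsity. We start from a
Dantzig-type selector \cite{RT} and correct it by a Neumann series whose terms are
computed on fresh batches and then thresholded. Updating a residual recursively on
fresh data is familiar from variance-reduced optimization \cite{SARAH}, and the
guarantee obtained is of the kind called multiaccuracy \cite{HKRR}. The lower
bounds adapt the priors of \cite{CG,JM18} and add a separate argument for the
second term of \eqref{eq:new}. Logarithms of the form $\log(1+p/s^2)$ enter as
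they do for quadratic functionals of sparse means \cite{CCT}.

Section~\ref{sec:model} presents the model and the estimator.
Section~\ref{sec:main} states the results, and Section~\ref{sec:ex} checks the
conditions in two examples. The appendix contains the proofs.

\section{Model and Method for Confidence Regions}\label{sec:model}

We observe i.i.d.\ pairs $(y_i,z_i)$, $i=1,\dots,n$, with
\begin{equation}\label{eq:model}
y_i=x_i^\top\beta_0+\xi_i,\quad z_i=x_i+w_i,\qquad
\Ep[x\xi]=\Ep[w\xi]=0,\quad \Ep[xw^\top]=0 .
\end{equation}
The matrix $\Omega=\Ep[xx^\top]$ is unknown. The matrix $\Gamma=\Ep[ww^\top]$ is
known, except in Section~\ref{sec:gamma}, and need not be diagonal. Let $e^j$ be
the $j$th basis vector, $\theta^j=\Omega^{-1}e^j$ and $G_i=z_iz_i^\top-\Gamma$.
Then
\begin{equation}\label{eq:moments}
\Ep[G_i]=\Omega,\qquad \Omega\beta_0=\Ep[z_iy_i],\qquad \Omega\theta^j=e^j .
\end{equation}
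Fix a nonempty $S\subseteq\{1,\dots,p\}$ and integers $1\le s,k\le p$ with
$\|\beta_0\|_0\le s$ and $\max_{j\in S}\|\theta^j\|_0\le k$. The values $s=p$ and
$k=p$ impose nothing. We write $\|\cdot\|$ for Euclidean and operator norms,
$\En_I$ for the average over $i\in I$, and
\[
\smin=s\wedge k,\quad \smax=s\vee k,\quad \tau=1+\|\beta_0\|,\quad
L=\log(np),\quad \Lambda=\log(2|S|).
\]
The influence function of \cite{BCK}, before standardization, is
$\psi_{ij}=(\theta^j)^\top(z_iy_i-G_i\beta_0)$. Indeed $\theta^j$ is a multiple of
the vector $e^j-\mu_0^j$ used there. The remainder of an estimator $\tilde\beta$ is
\[
\Rem(\tilde\beta)=\max_{j\in S}\Big|\sqrt n(\tilde\beta_j-\beta_{0j})
-\frac1{\sqrt n}\sum_{i=1}^n\psi_{ij}\Big| .
\]

Divide the sample into halves $I$ and $J$. Given estimates $\hat\beta$ and
$\hat\theta^j$ computed on $I$, put
\begin{equation}\label{eq:onestep}
\hat\psi_{ij}=(\hat\theta^j)^\top(z_iy_i-G_i\hat\beta),\qquad
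\check\beta^J_j=\hat\beta_j+\En_J[\hat\psi_{ij}].
\end{equation}
Let $\Ep^I$ denote expectation given the observations in $I$. By
\eqref{eq:moments},
\begin{equation}\label{eq:decomp}
\check\beta^J_j-\beta_{0j}=\En_J\big[\hat\psi_{ij}-\Ep^I\hat\psi_{ij}\big]+B_j,
\qquad B_j=-(\hat\theta^j-\theta^j)^\top\Omega(\hat\beta-\beta_0).
\end{equation}
H\"older's inequality bounds $B_j$ by the $\ell_1$-error of either estimate times
the sup-norm of $\Omega$ applied to the error of the other. We therefore want this
sup-norm to be small whether or not the target is sparse.

Both targets solve a system $\Omega v_0=\Ep[b_i]$, with $b_i=z_iy_i$ or $b_i=e^j$.
With the constants $\gamma,\kappa$ of Condition~A below, set $\eta=1/(2\gamma^2)$
and $\rho=1-\eta\kappa\in[1/2,1)$, so that $\|\Id-\eta\Omega\|\le\rho$. Let
$T=\lceil\log(n/L)/\log(1/\rho)\rceil$. Take disjoint batches
$I_0,\dots,I_T\subset I$ with $|I_0|=\lfloor n/5\rfloor$ and
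$|I_t|=\lfloor n/(10t^2)\rfloor$, and let $\hat\tau=(1+\En_{I_0}[y_i^2])^{1/2}$.
Put $(\tau_0,\hat\tau_0)=(\tau,\hat\tau)$ if $b_i=z_iy_i$ and
$(\tau_0,\hat\tau_0)=(1,1)$ if $b_i=e^j$. The map
$\mathrm{soft}(x,\lambda)=\mathrm{sign}(x)(|x|-\lambda)_+$ acts coordinatewise,
and $A_0,A_1,A_2$ are tuning constants.

\begin{algorithm}[Thresholded Neumann Series]\label{alg:1}
Let $\lambda=A_1\hat\tau_0\sqrt{L/n}$ and $\lambda_t=t\rho^t\lambda$.

\noindent\emph{Step 1.} Let $\tilde v$ minimize $\|v\|_1$ subject to
$\|\En_{I_0}[b_i-G_iv]\|_\infty\le\lambda$ and $\|v\|\le A_0\hat\tau_0$. If no
vector is feasible, let $\tilde v=0$.

\noindent\emph{Step 2.} For $t=1,\dots,T$ let
$h_t=\mathrm{soft}(\hat f_t,\lambda_t)$, where
\begin{equation}\label{eq:recursion}
\hat f_1=\En_{I_1}[b_i-G_i\tilde v],\qquad
\hat f_t=(\Id-\eta\En_{I_t}[G_i])h_{t-1}\quad(t\ge2).
\end{equation}
\emph{Step 3.} Return $\hat v=\tilde v+\eta\sum_{t=1}^Th_t$.
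\end{algorithm}

Step 1 is a second-order cone program, and Step 2 is a single pass over the data.

\begin{algorithm}[Cross-fitted Estimator]\label{alg:2}~

\noindent\emph{Step 1.} Compute $\hat\beta$ and $\hat\theta^j$, $j\in S$, on $I$
by Algorithm~\ref{alg:1}, and form $\check\beta^J$ by \eqref{eq:onestep}.

\noindent\emph{Step 2.} Exchange $I$ and $J$ to obtain $\check\beta^I$. Return
$\check\beta=(|I|\check\beta^I+|J|\check\beta^J)/n$.
\end{algorithm}

If one of the targets is dense, its estimate need not be consistent, and we do not
control the joint law of $\check\beta^I$ and $\check\beta^J$. We therefore center
the bands at $\check\beta^J$. Let $\hat\sigma_j$ be the smaller of $A_2\hat\tau$
and the empirical standard deviation of $(\hat\psi_{ij})_{i\in J}$. For a critical
value $c_\alpha$ the band is
\begin{equation}\label{eq:band}
\check\beta^J_j\pm c_\alpha\hat\sigma_j/\sqrt{|J|},\qquad j\in S.
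\end{equation}
The multiplier bootstrap value $c^*_\alpha$ is the $(1-\alpha)$-quantile, given
the data, of
\[
\max_{j\in S}\Big||J|^{-1/2}\sum_{i\in J}g_i
(\hat\psi_{ij}-\En_J[\hat\psi_{ij}])/\hat\sigma_j\Big|,
\]
where the $g_i$ are independent standard normal variables.

\section{Main Results}\label{sec:main}

A random vector $\zeta$ is $\gamma$-subgaussian if
$\Ep\exp(u^\top\zeta)\le\exp(\gamma^2\|u\|^2/2)$ for all $u$.

\medskip\noindent{\bf Condition A.} {\it The observations are i.i.d.\ and obey
\eqref{eq:model}. Each of $x$, $w$ and $\xi$ is $\gamma$-subgaussian, and
$\Omega\succeq\kappa\,\Id$, for fixed constants $\gamma,\kappa>0$.}\medskip

These are the distributional assumptions of \cite{BCK}, with the orthogonality
relations written out and without diagonality of $\Gamma$. Nothing is assumed
about the size of $\beta_0$. In terms of the subexponential norm, Condition~A gives
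\begin{equation}\label{eq:psi1}
\|u^\top G_iv\|_{\psi_1}\le C\|u\|\|v\|,\qquad
\|u^\top z_iy_i\|_{\psi_1}\le C\tau\|u\| .
\end{equation}
The constants $A_0$, $A_1$, $A_2$ are chosen in this order, large enough in terms
of $\gamma$ and $\kappa$. The letters $c,C$ denote positive constants that depend
only on the fixed constants in the hypotheses and on the tuning constants. All of
$p,s,k,S$ may depend on $n$, and asymptotic statements are uniform over the models
that satisfy the stated conditions.

\begin{proposition}[Population Sup-norm Bound]\label{prop:cal}
Suppose that Condition A holds and $L\le cn$. Let $q=\|v_0\|_0\vee1$. With
probability at least $1-(np)^{-2}$, the output of Algorithm~\ref{alg:1} satisfies
\[
\|\Omega(\hat v-v_0)\|_\infty\le C\tau_0\sqrt{\frac Ln},\quad
\|\hat v-v_0\|\le C\tau_0\sqrt{1\wedge\frac{qL}n},\quad
\|\hat v-v_0\|_1\le C\tau_0\,q\sqrt{\frac Ln}.
\]
\end{proposition}

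The last two bounds are the usual rates. The first does not involve $q$, and it
holds even when $v_0$ cannot be estimated consistently.

\begin{theorem}[Uniform Linear Representation]\label{thm:main}
Suppose that Condition A holds and $L\le cn$. The estimator of
Algorithm~\ref{alg:2} satisfies
\[
\Rem(\check\beta)=O_\P(\tau r_n),\qquad
r_n=\frac{\smin L\wedge n}{\sqrt n}+\sqrt{\frac{(\smax L\wedge n)\Lambda}{n}} .
\]
\end{theorem}

Since $r_n\le2\smax L/\sqrt n$, this is never worse than \eqref{eq:old}. For $p$
polynomial in $n$, it allows one sparsity to be $n^{0.49}$ and the other
$n^{0.99}$.

\begin{corollary}[$\ell_\infty$-rate of Convergence]\label{cor:sup}
Under the conditions of Theorem~\ref{thm:main},
\[
\max_{j\in S}|\check\beta_j-\beta_{0j}|=O_\P(\tau r_n'),\qquad
r_n'=\sqrt{\Lambda/n}+(\smin L\wedge n)/n .
\]
\end{corollary}

Studentized bands require that the scores do not degenerate.

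\medskip\noindent{\bf Condition B.} {\it For a fixed $c_0>0$, we have
$\mathrm{Var}\{u^\top(z_iy_i-G_iv)\}\ge c_0\tau^2$ whenever $\|u\|=1$ and
$|u^\top\Omega(v-\beta_0)|\le c_0\tau$.}\medskip

Primitive sufficient conditions are given in Section~\ref{sec:ex}. Under
Condition~B the standard deviation of $\psi_{ij}$ is of order $\tau$. The
standardized remainder in Theorem~\ref{thm:main} is then $O_\P(r_n)$, however
large $\|\beta_0\|$ is.

\begin{theorem}[Confidence Intervals and Bands]\label{thm:bands}
Suppose that Conditions A and B hold. Fix $\alpha\in(0,1)$ and $\epsilon>0$.
\begin{itemize}
\item[(i)] If $\smin L=o(\sqrt n)$, then
$\sqrt{|J|}(\check\beta^J_j-\beta_{0j})/\hat\sigma_j\rightsquigarrow N(0,1)$,
uniformly over $j\in S$.
\item[(ii)] If $\smin L=o(\sqrt{n\Lambda})$, the band \eqref{eq:band} with
$c_\alpha=(1+\epsilon)\Phi^{-1}(1-\alpha/(2|S|))$ has simultaneous coverage at
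least $1-\alpha-o(1)$ and width $O_\P(\tau\sqrt{\Lambda/n})$.
\item[(iii)] If $\smin L\sqrt\Lambda=o(\sqrt n)$ and $\Lambda^5=o(n)$, the band
\eqref{eq:band} with $c_\alpha=c^*_\alpha$ has simultaneous coverage
$1-\alpha+o(1)$.
\end{itemize}
\end{theorem}

No part restricts $\smax$. For a band over all $p\ge n$ coefficients, part (ii)
needs only $\smin=o(\sqrt{n/\log p})$. Any fixed fraction of the sample may serve
as $I$, with the batches scaled accordingly, so the loss from splitting can be
made as small as desired. We do not claim that the conditions of (iii) are sharp.
The fifth power is inherited from \cite{CCKK}; see \cite{CCKK26} for more recent
Gaussian approximations.

\subsection{Lower Bounds and the Exact Condition}

For $R\ge1$, let $\mathcal G(s,k,R)$ consist of the models in which
$x\sim N(0,\Omega)$, $w\sim N(0,\Id)$ and $\xi\sim N(0,1)$ are independent,
$\frac12\Id\preceq\Omega\preceq2\,\Id$, $R\le\|\beta_0\|\le2R$,
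$\|\beta_0\|_0\le s$, and all columns of $\Omega^{-1}$ are $k$-sparse. These
models satisfy Conditions A and B with absolute constants, and $\tau\asymp R$. The
value of $R$ may depend on $n$.

\begin{theorem}[Optimality of the Rates]\label{thm:lower}
Fix $\epsilon>0$. Let $3\le s,k\le p$, $p\ge n^{1+\epsilon}$, $L=o(n)$ and
$\smin\le p^{1/2-\epsilon}$. For large $n$, every estimator $\tilde\beta$ satisfies
\[
\sup_{\mathcal G(s,k,R)}\P\big(\Rem(\tilde\beta)\ge cRr_n\big)\ge\frac16,\qquad
\sup_{\mathcal G(s,k,R)}\P\Big(\max_{j\in S}|\tilde\beta_j-\beta_{0j}|
\ge cRr_n'\Big)\ge\frac13 .
\]
\end{theorem}

The restriction on $\smin$ does not affect thresholds. The classes are nested, so
we may replace $s$ and $k$ by $\smin\wedge\lfloor\sqrt n\rfloor$ and decrease
$\epsilon$. Applying the second bound to the midpoints of a band, and using
Corollary~\ref{cor:sup} for the converse, gives the following. If
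$p\ge n^{1+\epsilon}$, $L=o(n)$ and $\alpha<1/3$, then uniformly valid bands of
width $O_\P(\tau\sqrt{\Lambda/n})$ exist if and only if
$\smin L=O(\sqrt{n\Lambda})$, and no smaller order of width is possible.

For the linear representation we can remove all restrictions on $p$.

\begin{theorem}[Exact Condition for the Linear Representation]\label{thm:exact}
Let $3\le s,k\le p$ and $\ell=\log(e+p\Lambda/n)$. If
\begin{equation}\label{eq:exact}
\big(\smin\wedge\sqrt{p\Lambda}\big)\,\ell=o(\sqrt n)\qquad\text{and}\qquad
\smax\,\ell\,\Lambda=o(n),
\end{equation}
then some estimator has $\Rem=o_\P(\tau)$ uniformly over the models that satisfy
Condition A with sparsities $s$ and $k$. If \eqref{eq:exact} fails, then no
estimator has $\Rem=o_\P(\tau)$ uniformly over $\mathcal G(s,k,R)$, for any choice
of $R\ge1$.
\end{theorem}

For $p\ge n^{1+\epsilon}$, condition \eqref{eq:exact} is equivalent to $r_n\to0$,
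so Algorithm~\ref{alg:2} attains it. For $p\Lambda=o(n)$ it holds without sparsity.
For $p\asymp n$ the factor $\ell$ is constant for one coefficient and of order
$\log\log n$ for all of them. The additional estimators used for small $p$ serve
to locate the boundary. They use $s$ and $k$, and we do not claim that they can be
computed in polynomial time.

\subsection{Estimated Covariance of the Measurement Error}\label{sec:gamma}

Suppose that $\Gamma$ is unknown, but each observation comes with a symmetric
matrix $\Gamma_i$ such that $(y_i,z_i,\Gamma_i)$ are i.i.d.,
$\Ep[\Gamma_i]=\Gamma$ and $\|u^\top\Gamma_iv\|_{\psi_1}\le C\|u\|\|v\|$. Redefine
$G_i=z_iz_i^\top-\Gamma_i$ throughout, including in $\psi_{ij}$ and in
Condition~B. Then Proposition~\ref{prop:cal}, Theorems~\ref{thm:main}
and~\ref{thm:bands} and Corollary~\ref{cor:sup} remain true, since their proofs
use $G_i$ only through \eqref{eq:moments} and \eqref{eq:psi1}. The influence
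function now includes the effect of estimating $\Gamma$.

\section{Examples}\label{sec:ex}

\subsection{Independent Additive Errors}

Let $x$, $w$ and $\xi$ be independent, with $\Gamma$ known and $\Ep[\xi^2]\ge c$.
Put $d=\beta_0-v$. Up to a constant, $u^\top(zy-Gv)$ is the sum of the four
uncorrelated variables
\[
(u^\top x)(x^\top d),\qquad -(u^\top w)(w^\top v),\qquad (u^\top z)\xi,\qquad
(u^\top w)(x^\top d)-(u^\top x)(w^\top v).
\]
For $\|u\|=1$, the last two contribute a variance of at least
\[
c\kappa+(u^\top\Gamma u)(d^\top\Omega d)+(u^\top\Omega u)(v^\top\Gamma v)
-2(u^\top\Omega d)(u^\top\Gamma v).
\]
Since $\tau\le1+\|d\|+\|v\|$, Condition B holds with a small $c_0$ if
$\Gamma\succeq c\,\Id$. If instead $\|\beta_0\|\le C$, it holds for every $\Gamma$
by the third variable alone.

\subsection{Missing Values at Random}

Let each entry of $x_i$ be missing with a known probability $\pi\le1-c$,
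independently of everything else. As in \cite{RT}, set $z_{ij}=x_{ij}/(1-\pi)$ if
the entry is observed and $z_{ij}=0$ otherwise. Conditioning on the missingness
pattern shows that $w=z-x$ is subgaussian. The matrix
$\Gamma_i=\pi\,\mathrm{diag}(z_{i1}^2,\dots,z_{ip}^2)$ is unbiased for $\Gamma$,
and $\|u^\top\Gamma_iv\|_{\psi_1}\le C\sum_j|u_jv_j|\le C\|u\|\|v\|$. Hence
Section~\ref{sec:gamma} applies. Condition B holds if $\|\beta_0\|\le C$ and $\xi$
is independent of $x$ with $\Ep[\xi^2]\ge c$.

\appendix
\section{Proofs of Section 3}

\begin{proof}[Proof of Proposition \ref{prop:cal}]
We apply Lemma~\ref{lem:conc} at most $T+3$ times, each time with failure
probability $2(np)^{-4}$. Every batch has at least $L$ elements, because $L\le cn$
and $T\le C\log(n/L)$.

\emph{Step 1.} We have $\Ep[y^2]=\beta_0^\top\Omega\beta_0+\Ep[\xi^2]$ and
$\|y^2\|_{\psi_1}\le C\tau^2$, so $c\tau_0\le\hat\tau_0\le C\tau_0$. Also
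$\|v_0\|\le C\tau_0$ and
$\|\En_{I_0}[b_i-G_iv_0]\|_\infty\le C\tau_0\sqrt{L/n}$. Thus $v_0$ is feasible,
and $\delta=\tilde v-v_0$ satisfies
\[
\|\delta\|_1\le2\sqrt q\|\delta\|,\qquad
\|\En_{I_0}[G_i]\delta\|_\infty\le2\lambda,\qquad \|\delta\|\le2A_0\hat\tau_0 .
\]
Cut $\delta$ into blocks of $q$ coordinates in decreasing order of magnitude. The
norms of the blocks sum to at most $\|\delta\|+\|\delta\|_1/\sqrt q\le3\|\delta\|$.
In the notation of Lemma~\ref{lem:conc}, it follows that
\[
\kappa\|\delta\|^2\le4\lambda\sqrt q\|\delta\|
+9\|\En_{I_0}[G_i]-\Omega\|_{(q)}\|\delta\|^2 .
\]
If $qL\le cn$, the last term is at most $\kappa\|\delta\|^2/2$. Otherwise we use
$\|\delta\|\le2A_0\hat\tau_0$. In both cases
$\|\delta\|\le C\tau_0\sqrt{1\wedge(qL/n)}$ and $\|\delta\|_1\le Cq\lambda$.

\emph{Step 2.} Put $f_1=\Omega(v_0-\tilde v)$ and $f_{t+1}=(\Id-\eta\Omega)h_t$.
Then $f_t$ is the mean of $\hat f_t$ given the earlier batches. Since
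$\eta\Omega h_t=h_t-f_{t+1}$,
\begin{equation}\label{eq:telescope}
\Omega(v_0-\hat v)=f_{T+1}+\sum_{t=1}^T(f_t-h_t).
\end{equation}
We show by induction that $\|\hat f_t-f_t\|_\infty\le\lambda_t/2$ and
$\|h_t\|\le\|f_t\|\le\rho^{t-1}\|f_1\|$. Note that
$\|\tilde v\|+\|f_1\|\le C\tau_0$ with $C$ independent of $A_1$. Given the earlier
batches, Lemma~\ref{lem:conc}, \eqref{eq:psi1} and the bound on $\|h_{t-1}\|$ yield
\[
\|\hat f_t-f_t\|_\infty\le C\tau_0\rho^t\sqrt{L/|I_t|}\le\lambda_t/2
\]
if $A_1$ is large. Soft thresholding then gives
$|h_{t,l}|\le(|f_{t,l}|-\lambda_t/2)_+$ for every coordinate $l$, which completes
the induction. Because $(x-a)_+\le x^2/(4a)$, we also obtain
\[
\|h_t\|_1\le\frac{\|f_t\|^2}{2\lambda_t}\le\frac{C\rho^t\|\delta\|^2}{\lambda},
\qquad \|f_t-h_t\|_\infty\le\tfrac32\lambda_t .
\]
Summing over $t$ gives $\|\hat v-\tilde v\|\le C\|\delta\|$ and
$\|\hat v-\tilde v\|_1\le Cq\lambda$. By \eqref{eq:telescope},
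\[
\|\Omega(\hat v-v_0)\|_\infty\le\rho^T\|f_1\|+\tfrac32\lambda\sum_tt\rho^t
\le C\lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider any estimates in \eqref{eq:onestep}; here $\hat\beta$ may depend on $j$.
Suppose that, in both folds and for all $j\in S$,
\[
\|\hat\theta^j-\theta^j\|+\|\hat\beta-\beta_0\|/\tau\le\varepsilon_1\le C,\qquad
|B_j|\le\tau\varepsilon_2 .
\]
By \eqref{eq:psi1}, the variable
$\hat\psi_{ij}-\psi_{ij}=(\hat\theta^j-\theta^j)^\top(z_iy_i-G_i\hat\beta)
-(\theta^j)^\top G_i(\hat\beta-\beta_0)$
has conditional $\psi_1$-norm at most $C\tau\varepsilon_1$. If $\Lambda\le n$,
then \eqref{eq:decomp}, Bernstein's inequality and a union bound give
\begin{equation}\label{eq:generic}
\Rem(\check\beta)=O_\P\big(\tau\{\sqrt n\,\varepsilon_2
+\sqrt\Lambda\,\varepsilon_1\}\big).
\end{equation}
With probability at least $1-1/n$, Proposition~\ref{prop:cal} holds for all
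$2(|S|+1)$ runs of Algorithm~\ref{alg:1}. We may then take
$\varepsilon_1=C\sqrt{1\wedge(\smax L/n)}$. Moreover $|B_j|$ is bounded by each of
\[
\|\Omega(\hat\theta^j-\theta^j)\|_\infty\|\hat\beta-\beta_0\|_1,\qquad
\|\hat\theta^j-\theta^j\|_1\|\Omega(\hat\beta-\beta_0)\|_\infty,\qquad C\tau ,
\]
so we may take $\varepsilon_2=C(\smin L\wedge n)/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sup}]
Bernstein's inequality gives
$\max_{j\in S}|n^{-1/2}\sum_i\psi_{ij}|=O_\P(\tau\sqrt\Lambda)$. Combine this with
Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bands}]
Since $\Lambda\le L$, each hypothesis implies $\smin L=o(n)$. Condition on $I$,
and work on the event of Proposition~\ref{prop:cal}. There
$(\Omega\hat\theta^j)_j\ge1/2$, so $c\le\|\hat\theta^j\|\le C$. Using
$\|\theta^j\|_1\le\sqrt k/\kappa$,
\[
|(\hat\theta^j)^\top\Omega(\hat\beta-\beta_0)|\le|B_j|
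+C\min\{\|\hat\beta-\beta_0\|,\sqrt k\|\Omega(\hat\beta-\beta_0)\|_\infty\}
\le C\tau\sqrt{\smin L/n}=o(\tau).
\]
By Condition B and \eqref{eq:psi1}, the conditional standard deviation $\sigma_j$
of $\hat\psi_{ij}$ lies in $[c\tau,C\tau]$. Choose $A_2$ so that
$A_2\hat\tau\ge2\max_j\sigma_j$. The variables
$X_{ij}=(\hat\psi_{ij}-\Ep^I\hat\psi_{ij})/\sigma_j$ are i.i.d.\ over $i\in J$,
with mean zero, unit variance and bounded $\psi_1$-norm. With
$Z_j=\sqrt{|J|}\,\En_J[X_{ij}]$, uniformly over $j\in S$,
\[
\sqrt{|J|}(\check\beta_j^J-\beta_{0j})/\sigma_j=Z_j+O(\smin L/\sqrt n).
\]

(i) This follows from the Berry--Esseen theorem, because
$\hat\sigma_j/\sigma_j\to1$ in probability by Chebyshev's inequality.

(ii) We argue along subsequences. If $|S|$ is bounded, use (i) and a union bound.
Let $|S|\to\infty$, so that $c_\alpha\sim(1+\epsilon)\sqrt{2\Lambda}$. The lower
tail bound for nonnegative variables gives
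$\P(\En_J[X_{ij}^2]\le1-t)\le e^{-cnt^2}$, and Bernstein's inequality gives
\[
\P(|Z_j|>t)\le2\exp\{-t^2/(2+Ct/\sqrt n)\}.
\]
Since $\Lambda=o(n)$, union bounds show that
$\min_j\hat\sigma_j/\sigma_j\ge1-o_\P(1)$ and that
$\max_j|Z_j|\le(1+\epsilon/2)\sqrt{2\Lambda}$ with probability $1-o(1)$. The bias
is $o(\sqrt\Lambda)$, so the band covers with probability $1-o(1)$. The width is
bounded using $\hat\sigma_j\le A_2\hat\tau$.

(iii) Let $\Delta$ be the largest entrywise error of the empirical covariance
matrix of $(X_{ij})_{j\in S}$, and let $\Lambda'=\log(n|S|)$. Truncating the
$X_{ij}$ at $C\Lambda'$ and applying Bernstein's inequality gives
$\Delta=O_\P(\sqrt{\Lambda'/n}+\Lambda'^3/n)=o_\P(\Lambda^{-2})$. Hence the cap in
$\hat\sigma_j$ is inactive with probability $1-o(1)$, and the studentized maximum
differs from $\max_j|Z_j|$ by
$O_\P(\Delta\sqrt\Lambda+\smin L/\sqrt n)=o_\P(\Lambda^{-1/2})$. Let $Y$ be
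centered Gaussian with the covariance of $Z$. By Lemma~\ref{lem:cited}(a), the law
of the studentized maximum and its bootstrap law are both within Kolmogorov
distance $o_\P(1)$ of the continuous law of $\max_j|Y_j|$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Apply Lemma~\ref{lem:lb1} with $d=1$ and $q=\smin$, for which
$a\asymp\smin L\wedge n\to\infty$. This gives the terms of $r_n$ and $r_n'$ that
contain $\smin$. Apply Lemma~\ref{lem:lb2} with
$r=(\smax-1)\wedge\lfloor c_2n/L\rfloor$, for which $\log(ep/r)\asymp L$. This
gives the second term of $r_n$.

For the term $\sqrt{\Lambda/n}$, take $S'\subseteq S$ of size
$d=|S|\wedge\lceil p^{1/5}\rceil$ and an index $o\notin S'$. Note that
$\log(2d)\asymp\Lambda$. Consider the $2d$ models with $\Omega=\Id$ and
$\beta_0=R(e^o\pm he^j)$, $j\in S'$, where $h^2=c\log(2d)/n$. When $\Omega=\Id$,
\begin{equation}\label{eq:condlaw}
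z\sim N(0,2\,\Id),\qquad y\mid z\sim N(z^\top\beta_0/2,\ 1+\|\beta_0\|^2/2).
\end{equation}
The pairwise Kullback--Leibler divergences are therefore at most $2nh^2$, and the
vectors $\beta_{0,S'}$ are $Rh$-separated in the sup-norm. Apply
Lemma~\ref{lem:cited}(b). In each assertion, choose the larger of the two terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
\emph{Sufficiency.} It is enough to treat each of three cases along a subsequence.

\emph{Case 1: $p>n^2$.} Here $\ell\asymp L$ and $\sqrt{p\Lambda}\ge\sqrt n$. Thus
$r_n\to0$, and Theorem~\ref{thm:main} applies.

\emph{Case 2: $n^{2/3}<p\le n^2$ and $\smin<\sqrt{p\Lambda}$.} Put
\[
K=\lceil\max(\smax,\ \smin^2/\Lambda,\ n^{2/3})\rceil\le p,\qquad
q=\smin\vee\lceil\log n\rceil,\qquad \ell_K=\log(ep/K).
\]
By \eqref{eq:exact}, $\smin\ell=o(\sqrt n)$ and $K\ell\Lambda=o(n)$. Also
\[
\ell_K\le1+\ell+\log\{n/(K\Lambda)\}\le1+\ell+\log(n/\smin^2).
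\]
Since $x\log(1/x)\to0$ as $x\to0$, we get $K\ell_K\Lambda=o(n)$ and
$q\ell_K=o(\sqrt n)$. For each $j\in S$ and each fold, apply
Lemma~\ref{lem:window} to the systems for $\beta_0/\tau$ and $\theta^j$, taking as
$v_0$ the one with sparsity $\smin$. The construction is scale equivariant, so
$\tau$ need not be known. A union bound and \eqref{eq:generic} give
$\Rem=o_\P(\tau)$.

\emph{Case 3: all other $n$.} Now $p\le n^{2/3}$ or $\sqrt{p\Lambda}\le\smin$, so
$p\Lambda=o(n)$. On one half $I'$ of $I$ compute
$\hat\beta=\En_{I'}[G_i]^{-1}\En_{I'}[z_iy_i]$, and put
$\hat g=\En_J[z_iy_i-G_i\hat\beta]$. By Lemma~\ref{lem:conc}, both
$\|\hat\beta-\beta_0\|$ and $\|\hat g\|$ are $O_\P(\tau\sqrt{p/n})$. Divide the
rest of $I$ into $2\lceil\Lambda\rceil+1$ groups of size $m\asymp n/\Lambda$, and
compute the matrix $\hat\Theta$ of Lemma~\ref{lem:U} on each. Estimate
$\beta_{0j}$ by $\hat\beta_j$ plus the median over the groups of
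$(\hat\Theta\hat g)_j$.

Given $\hat g$, each group misses $(\theta^j)^\top\hat g$ by more than
$t\|\hat g\|/\sqrt m$ with probability at most $C/t^2$. For large $t$, the median
does so for some $j\in S$ with probability at most $(4eC/t^2)^\Lambda$. Uniformly
over $S$, our estimator is thus within $O_\P(\tau\sqrt{p\Lambda}/n)$ of
\eqref{eq:onestep} with $\hat\theta^j=\theta^j$. After cross-fitting,
\eqref{eq:generic} gives $\Rem=O_\P(\tau\sqrt{p\Lambda/n})=o_\P(\tau)$.

\emph{Necessity.} We pass to a subsequence, on which the constants may depend. If
either part of \eqref{eq:exact} fails, then $p\Lambda\ge cn$ along it, so
$p\to\infty$.

Suppose that $(\smin\wedge\sqrt{p\Lambda})\ell\ge c\sqrt n$. In
Lemma~\ref{lem:lb1} take $d=|S|\wedge\lceil p^{1/5}\rceil$ if $p\le n^2$ and $d=1$
otherwise, and take $q=\lfloor\min(\smin,\sqrt{p\log(2d)},\sqrt n)\rfloor$. Then
$\log(1+p\log(2d)/q^2)\ge c\ell$ and $q\ell\ge c\sqrt n$. Thus $a\ge c\sqrt n$,
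while $\log(2d)=O(\log n)$. The lemma gives $\Rem\ge cR$ with probability at least
$1/3$ under some model.

Suppose that the first part of \eqref{eq:exact} holds and $\smax\ell\Lambda\ge cn$.
Then $\log p=o(\sqrt n)$, so $\ell\Lambda=o(n)$. Take
$r=(\smax-1)\wedge\lfloor\epsilon n/(\ell\Lambda)\rfloor$ with a small fixed
$\epsilon$, and put $x=r\Lambda/n\le\epsilon/\ell$. Then $r\le c_2p$ and
$\log(ep/r)\ge c\ell$, while
\[
r\log(ep/r)\Lambda/n\le x(1+\ell)+x\log(1/x)
\]
is small. Lemma~\ref{lem:lb2} applies, and since $r\ell\Lambda\ge cn$ it gives
$\Rem\ge cR$ with probability at least $1/6$ under some model.
\end{proof}

\section{Auxiliary Lemmas}

For a vector $x$ and a matrix $H$, let $\|x\|_{(r)}=\sup u^\top x$ and
$\|H\|_{(r)}=\sup u^\top Hv$, where $u,v$ range over $r$-sparse unit vectors.

\begin{lemma}\label{lem:conc}
Let $X_i$ be i.i.d.\ vectors in $\mathbb R^p$ with $\|u^\top X_i\|_{\psi_1}\le B$,
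or i.i.d.\ $p\times p$ matrices with $\|u^\top X_iv\|_{\psi_1}\le B$, for all unit
$u,v$. For $1\le r\le p$ and $t>0$, with probability at least $1-2e^{-t}$,
\[
\|\En_I[X_i]-\Ep[X_i]\|_{(4r)}\le CB(\sqrt x+x),\qquad
x=\{r\log(ep/r)+t\}/|I| .
\]
\end{lemma}

\begin{proof}
Take a $1/4$-net of the unit sphere on each support of size $r$. These nets have
at most $(9ep/r)^r$ points in total. Bernstein's inequality and a union bound over
points, or pairs of points, control $\|\cdot\|_{(r)}$. Finally,
$\|\cdot\|_{(4r)}\le4\|\cdot\|_{(r)}$.
\end{proof}

The next lemma lists the results that we quote.

\begin{lemma}\label{lem:cited}
(a) {\rm(\cite[Theorem 2.1 and Proposition 2.1]{CCKK}, \cite[Lemma A.1]{CCK17}.)}
Let $X_1,\dots,X_n\in\mathbb R^d$ be i.i.d.\ and centered, with unit variances and
bounded $\psi_1$-norms of the coordinates. Let $Y$ be centered Gaussian with the
same covariance. The probabilities of a rectangle under $n^{-1/2}\sum_iX_i$ and
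under $Y$ differ by at most $C\{\log^5(2dn)/n\}^{1/4}$. Changing each entry of the
covariance of $Y$ by at most $\Delta$ changes these probabilities by at most
$C\sqrt\Delta\log(2d)$. The density of $\max_j|Y_j|$ is at most
$C\sqrt{\log(2d)}$.

(b) {\rm(Fano's inequality, \cite{DW}.)} Let $V$ be uniform on $N$ points, and let
the data have law $P_V$, where $\mathrm{KL}(P_v\|Q)\le\mathcal K$ for some $Q$ and
all $v$. A data-dependent, possibly randomized, set of at most $N_0<N$ points
contains $V$ with probability at most $(\mathcal K+\log2)/\log(N/N_0)$. In
particular, if $N\ge2$ and $\mathcal K\le c\log N$, then every guess of $V$ errs
with probability at least $2/5$. (For $N\le3$ use Pinsker's inequality.)

(c) {\rm(Sudakov's minoration and the comparison of mean and median,
\cite[Chapter 3]{LT}.)} If $Y_0=0,Y_1,\dots,Y_N$ are jointly Gaussian, centered
and $a$-separated in $L^2$, then $\max_j|Y_j|\ge ca\sqrt{\log(2N)}$ with
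probability at least $1/2$.

(d) {\rm(Finner's inequality, \cite{Finner}.)} If $F_1,F_2,\dots$ are finitely many
functions of independent variables, and each variable enters at most four of them,
then $\Ep\prod_a|F_a|\le\prod_a\|F_a\|_{L^4}$.
\end{lemma}

To reduce the logarithm when $p$ is close to $n$, we rank the coordinates by the
estimated error of the sparser vector and never threshold the highly ranked ones.

\begin{lemma}\label{lem:window}
Assume Condition A. Let $\log n\le q\le\sqrt n$, $n^{2/3}\le K\le p\le n^2$,
$\ell_K=\log(ep/K)$ and $\varepsilon=\sqrt{K\ell_K/n}\to0$. Let $(a_i,b_i,G_i)$ be
i.i.d., with $\|x^\top a_i\|_{\psi_1}+\|x^\top b_i\|_{\psi_1}\le C\|x\|$. Suppose
that $\Omega u_0=\Ep[a_i]$ and $\Omega v_0=\Ep[b_i]$, where $\|u_0\|_0\le K$ and
$\|v_0\|_0\le q$. From $\lfloor n/2\rfloor$ observations one can construct
$\hat u,\hat v$, equivariant under rescaling of $a_i$ or $b_i$, such that for large
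$n$, with probability at least $1-n^{-3}$,
\[
\|\hat u-u_0\|+\|\hat v-v_0\|\le C\varepsilon,\qquad
|(\hat u-u_0)^\top\Omega(\hat v-v_0)|\le Cq\ell_K/n+n^{-2/3}.
\]
\end{lemma}

\begin{proof}
Each of the four steps uses its own tenth of the $n$ observations. We apply
Lemma~\ref{lem:conc} $O(\log n)$ times, with failure probability $2n^{-5}$ each.
Let $\bar\rho=(1+\rho)/2$ and $T=\lceil\log n/\log(1/\bar\rho)\rceil$. The symbol
$\En$ denotes the average over the current batch.

\emph{Step 1 (sparse fits).} Let $\hat v$ minimize
$\frac12v^\top\En[G_i]v-v^\top\En[b_i]$ over $q$-sparse vectors. Define $\tilde u$
in the same way from $a_i$ and $K$-sparse vectors. We have
$x^\top\En[G_i]x\ge\kappa\|x\|^2/2$ for $2K$-sparse $x$, so the minimizers exist.
The error $g=\hat v-v_0$ is $2q$-sparse, and comparison with $v_0$ gives
$\kappa\|g\|^2/4\le\|g\|\,\|\En[b_i-G_iv_0]\|_{(2q)}$. Hence
$\|g\|\le C\sqrt{q\log(n)/n}$. Likewise $\|\tilde u-u_0\|\le C\varepsilon$.

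\emph{Step 2 (an inverse on sparse vectors).} Use $T$ batches of equal size. Put
$H_0=\Id$. On batch $t$, let $H_t$ minimize $\|H\|$ subject to
\[
\|H-(\Id-\eta\En[G_i])H_{t-1}\|_{(2q)}\le n^{-1/8}.
\]
If $\|H_{t-1}\|\le1$, then
$\|(\En[G_i]-\Omega)H_{t-1}\|_{(2q)}\le Cn^{-1/4}\log n$, so
$(\Id-\eta\Omega)H_{t-1}$ is feasible. By induction, $\|H_t\|\le\rho^t$ and
$\|H_t-(\Id-\eta\Omega)H_{t-1}\|_{(2q)}\le2n^{-1/8}$. Telescoping shows that
$M=\eta\sum_{t<T}H_t$ satisfies $\|M\|\le C$ and
$\|\Id-\Omega M\|_{(2q)}\le\rho^T+2Tn^{-1/8}\le1/\log n$.

\emph{Step 3 (ranking).} Let $\hat g=M^\top\En[G_i\hat v-b_i]$ and write
$\hat g=M^\top\Omega g+\nu$. For $t\le T$, put $K_t=\lceil K/t^3\rceil\ge q\log n$,
and let $F_t$ index the $K_t$ largest entries of $|\hat g|$. For $l\notin F_t$,
\[
|\hat g_l|\le\frac{C\|g\|+\|\nu\|_{(K_t)}}{\sqrt{K_t}}
\le C\sqrt{\frac{\log(ep/K_t)}n}\le Ct\sqrt{\frac{\ell_K}n}.
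\]
Lemma~\ref{lem:conc} in dimension $2q$ shows that the restriction of $\nu$ to the
support of $g$ has norm at most $C\sqrt{q/n}$. By Step 2, the same holds for
$\hat g-g$. Therefore
\begin{equation}\label{eq:rank}
\sum_{l\notin F_t}|g_l|\le Cqt\sqrt{\ell_K/n}.
\end{equation}

\emph{Step 4 (Neumann series).} Run \eqref{eq:recursion} from $a_i$ and $\tilde u$,
on batches of sizes $\asymp n/t^2$. This time let $h_t$ be the restriction of
$\hat f_t$ to the union of $F_t$ and the $K_t$ largest coordinates of $|\hat f_t|$.
Put $\hat u=\tilde u+\eta\sum_{t\le T}h_t$. With $f_t$ as in
\eqref{eq:telescope}, let $\nu_t=\hat f_t-f_t$ and $d_t=\hat f_t-h_t$.

Since $t^2K_t\log(ep/K_t)\le CK\ell_K$, we have $\|\nu_1\|_{(2K_1)}\le C\varepsilon$
and $\|\nu_t\|_{(2K_t)}\le C\varepsilon\|h_{t-1}\|$ for $t\ge2$. As
$\|h_t\|\le\|f_t\|+\|\nu_t\|_{(2K_t)}$, it follows that
$\|h_t\|\le C\varepsilon\bar\rho^{\,t}$. This proves the first claim. The vector
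$d_t$ vanishes on $F_t$, and
\[
\|d_t\|_\infty\le\|h_t\|/\sqrt{K_t}\le Ct^{3/2}\bar\rho^{\,t}\sqrt{\ell_K/n}.
\]
By \eqref{eq:rank}, $\sum_t|g^\top d_t|\le Cq\ell_K/n$. Since $g$ is determined
before these batches are drawn,
$|g^\top\nu_t|\le C\|g\|t\bar\rho^{\,t}\sqrt{\log(n)/n}$, and these terms sum to
$O(n^{-3/4}\log n)$. Finally \eqref{eq:telescope} reads
$\Omega(u_0-\hat u)=f_{T+1}+\sum_t(d_t-\nu_t)$, with $\|f_{T+1}\|\le C/n$. Taking
the inner product with $g$ proves the second claim.
\end{proof}

Estimating powers of a covariance matrix by $U$-statistics is a known device
\cite{Robins,KV}; see \cite{CK,LLGL,Lu} for recent work in dimensions near $n$. We
include a proof of the form that we need, for subgaussian vectors and all $p=o(m)$.

\begin{lemma}\label{lem:U}
Assume Condition A and $p=o(m)$. From $m$ observations one can construct
$\hat\Theta$ such that, for large $m$ and all unit $u,v$,
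$\Ep[\{u^\top(\hat\Theta-\Omega^{-1})v\}^2]\le C/m$.
\end{lemma}

\begin{proof}
Let $U_t$ be the average of $(\Id-\eta G_{i_1})\cdots(\Id-\eta G_{i_t})$ over all
sequences of distinct indices, with $U_0=\Id$. Put $\hat\Theta=\eta\sum_{t<T}U_t$,
where $T=\lceil\log m/\log(1/\rho)\rceil$. Since $\Ep U_t=(\Id-\eta\Omega)^t$, the
bias has norm at most $C/m$.

Write $W_i=G_i-\Omega=z_iz_i^\top-\Ep[zz^\top]$ and expand the products. Then
$u^\top(U_t-\Ep U_t)v$ is a sum, over $1\le r\le t$, of $\binom tr$ terms
$(-\eta)^r\rho^{t-r}V$. Here $V$ is the average over distinct indices of a kernel
\[
f(z_1,\dots,z_r)=u_1^\top W_1Q_1W_2\cdots Q_{r-1}W_rv_1 ,
\]
with deterministic $u_1,v_1,Q_i$ of norm at most one. Let $\bar p=p\vee\sqrt m$. We
claim that
\begin{equation}\label{eq:Uclaim}
\Ep[V^2]\le C^r\bar p^{\,r-1}m^{-r}.
\end{equation}
Given this, the $L^2$-norm of $u^\top(U_t-\Ep U_t)v$ is at most
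\[
\bar p^{-1/2}\big\{(\rho+C\sqrt{\bar p/m})^t-\rho^t\big\}
\le Ctm^{-1/2}\{(1+\rho)/2\}^t ,
\]
and the lemma follows by summation.

The kernel is centered in each argument, so
\[
\Ep[V^2]\le(2/m)^r\sum_\sigma
|\Ep f(z_1,\dots,z_r)f(z_{\sigma(1)},\dots,z_{\sigma(r)})| ,
\]
where $\sigma$ ranges over permutations. Call $i<r$ a break if $i$ and $i+1$ are
not neighbors in the sequence $\sigma$. A permutation with $b$ breaks arises by
cutting $1,\dots,r$ into $b+1$ runs, which are then ordered and oriented. There are
at most $2(2r^2)^b$ such permutations.

Fix one. In the two kernels, write $\Ep[zz^\top]$ as the mean of $z_i'z_i'^\top$
and of $z_i''z_i''^\top$, respectively, using independent copies. Put
$\zeta_i=(z_i,z_i',z_i'')$. The expectation becomes a signed sum of $4^r$
expectations of products. Each product has $2(r-1)$ edge factors
$\zeta_i^\top Q\zeta_{i'}$, with $i\ne i'$ and $\|Q\|\le1$, and four linear
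factors. Each $\zeta_i$ occurs in four factors. An edge factor has $L^4$-norm at
most $C\sqrt{\bar p}$, and a linear factor has $L^4$-norm at most $C$.

The graph of edges has degree at most four, so we can select at least $b/5$
pairwise nonadjacent breaks. For each selected $i$, integrate $\zeta_i$ out of its
four factors. Exactly one of them involves $\zeta_{i+1}$. Write the other three as
$\zeta_i^\top a_1$, $\zeta_i^\top a_2$, $\zeta_i^\top a_3$. The result is a linear
form in $\zeta_{i+1}$, whose coefficient vector is independent of $\zeta_{i+1}$
and has norm at most $C\|a_1\|\|a_2\|\|a_3\|$. If $d_i$ edges meet $i$, its
$L^4$-norm is therefore at most $C\bar p^{(d_i-1)/2}$. This saves a factor
$\sqrt{\bar p}$ for each selected break. By Lemma~\ref{lem:cited}(d), each
expectation is at most $C^r\bar p^{\,r-1-b/10}$ in absolute value. Since
$r=O(\log m)$, we have $\sum_b2(2r^2\bar p^{-1/10})^b\le4$ for large $m$. This
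proves \eqref{eq:Uclaim}.
\end{proof}

In the last two lemmas $n,p\to\infty$, $3\le s,k\le p$, $\tilde\beta$ is an
arbitrary estimator, and the conclusions hold for large $n$. Given $d$ and $r$, fix
$S'\subseteq S$ of size $d$, an index $o\notin S'$, and $r$ disjoint groups of
$M=\lfloor(p-d-1)/r\rfloor$ further coordinates. In both lemmas $M\ge p/(4r)$.

\begin{lemma}\label{lem:lb1}
Let $1\le d\le|S|\wedge\lceil p^{1/5}\rceil$,
$3\le q\le\smin\wedge\sqrt{p\log(2d)}$ and
$a=n\wedge q\log(1+p\log(2d)/q^2)$. Under some model in $\mathcal G(s,k,R)$,
$\max_{j\in S'}|\tilde\beta_j-\beta_{0j}|\ge cRa/n$ with probability at least
$2/5$. If $a/\log(2d)\to\infty$, then under some such model
$\Rem(\tilde\beta)\ge cRa/\sqrt n$ with probability at least $1/3$.
\end{lemma}

\begin{proof}
Take $r=q-2$ and $3nh^2=c_1a/q$ with $c_1$ small. Let $\delta$ have the entry $h$
at one uniformly chosen position in each group, and zeros elsewhere. Then
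$D=\|\delta\|^2=rh^2\asymp a/n$ and $D\le1/4$. For $j\in S'$ and either sign, put
\[
\Omega=\Id+e^j\delta^\top+\delta(e^j)^\top,\qquad
\beta_0=R\Big(e^o\pm\frac{\delta-De^j}{1-D}\Big).
\]
These models belong to $\mathcal G(s,k,R)$. They have
$\Omega\beta_0=R(e^o\pm\delta)$ and $\Ep[y^2]=1+R^2/(1-D)$. Let $P_{j,\pm}$ be the
law of the sample averaged over $\delta$. Let $Q$ be the law of a centered Gaussian
sample with the same $\Ep[y^2]$, with $\Ep[zz^\top]=2\,\Id$ and with
$\Ep[zy]=Re^o$.

Put $\varsigma^2=\Ep[y^2]-R^2/2\ge R^2/2$. Under $Q$ the vector
$(z/\sqrt2,(y-Rz_o/2)/\varsigma)$ is standard normal. Under the model with $\delta$
its covariance is $\Id+\Delta$, where $\Delta=\omega\delta^\top+\delta\omega^\top$.
Here $\omega$ has the entry $1/2$ in position $j$, the entry
$\pm R/(\sqrt2\varsigma)$ in the last position, and zeros elsewhere. Thus
$\omega\perp\delta$ and $\|\omega\|^2\le5/4$. The $Q$-mean of the product of the
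likelihood ratios for $\delta$ and $\delta'$ is
\[
\det(\Id-\Delta\Delta')^{-n/2}=(1-\|\omega\|^2\delta^\top\delta')^{-n}
\le\exp(3n\delta^\top\delta').
\]
For independent draws, $\delta^\top\delta'/h^2$ is binomial with parameters $r$
and $1/M$. Using $(1+x)^{c_1}\le1+c_1x$,
\[
\mathrm{KL}(P_{j,\pm}\|Q)\le\log\{1+\chi^2(P_{j,\pm}\|Q)\}
\le\frac rM(e^{3nh^2}-1)\le4c_1\log(2d).
\]
The $2d$ vectors $\beta_{0,S'}$ do not depend on $\delta$ and are $RD$-separated in
the sup-norm. Lemma~\ref{lem:cited}(b) gives the first claim, with threshold
$RD/2$.

For $l\in S'$ let $\psi^0_{il}=z_{il}(y_i-Rz_{io})$. This is the score with
$(\theta^l,\beta_0)$ replaced by $(e^l,Re^o)$. In all these models it has mean zero,
and $\|\psi_{il}-\psi^0_{il}\|_{\psi_1}\le CR\sqrt D$. Hence
\[
\max_{l\in S'}\Big|n^{-1/2}\sum_i(\psi_{il}-\psi^0_{il})\Big|
=O_\P\big(R\sqrt{D\log(2d)}\big)=o_\P(\sqrt nRD).
\]
The second claim follows by applying the first to the estimator
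$\tilde\beta_l-n^{-1}\sum_i\psi^0_{il}$.
\end{proof}

\begin{lemma}\label{lem:lb2}
There is $c_2>0$ with the following property. If $1\le r\le\smax-1$, $r\le c_2p$
and $r\log(ep/r)\le c_2n$, then under some model in $\mathcal G(s,k,R)$,
$\Rem(\tilde\beta)\ge cR\sqrt{r\log(ep/r)\Lambda/n}$ with probability at least
$1/6$.
\end{lemma}

\begin{proof}
Let $d=|S|\wedge\lceil p^{1/5}\rceil$ and $h^2=c_3\log(M)/n$ with $c_3$ small. A
draw is a vector with one entry $\pm h$ in each group, where the positions and
signs are uniform.

\emph{Step 1 (priors).} If $s\ge k$, let $\Omega=\Id$ and $\beta_0=R(e^o+\delta)$
for one draw $\delta$. If $s<k$, let
\[
\beta_0=Re^o,\qquad
\Omega^{-1}=\Id+\sum_{j\in S'}\{e^j(\delta^j)^\top+\delta^j(e^j)^\top\}.
\]
Here the $\delta^j$ are independent draws, forming the columns of a matrix $H$,
conditioned on two events: $\|H\|^2\le2rh^2$, and no row of $H$ has more than $r$
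nonzero entries. Both events have probability $1-o(1)$. Indeed, the off-diagonal
part of $H^\top H$ has expected squared Frobenius norm at most
$d^2rh^4/M=o(r^2h^4)$. The row condition is automatic if $d\le r$. If $d>r$, two
columns share a position with probability at most $d^2r/M\le4d^4/p\to0$. Both
priors are supported on $\mathcal G(s,k,R)$.

\emph{Step 2 (a second draw from the posterior).} The parameter consists of $N$
choices of a position and a sign, where $N=r$ or $N=dr$. The Kullback--Leibler
divergences from a fixed law are at most $CnNh^2$. This follows from
\eqref{eq:condlaw} in the first case, and from $\|\Omega-\Id\|_F^2\le Cdrh^2$ in
the second. Given the data, draw a second parameter from the posterior and mark it
with a prime. The prior is uniform on at least $(2M)^N/2$ points, and at most
$2^N(2M)^{N/2}$ of them agree with a given point in half of the choices or more.
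If $c_2,c_3$ are small, Lemma~\ref{lem:cited}(b) shows that the two parameters
differ in more than half of the choices with probability at least $3/4$.

On this event, $\|\delta-\delta'\|^2\ge rh^2$ in the first case. In the second
case $\|H-H'\|_F^2\ge drh^2$, and every column of $H-H'$ has squared norm at most
$4rh^2$. So at least $d/8$ columns have squared norm at least $rh^2/2$. Since
$\|H-H'\|^2\le8rh^2$, at most $64$ columns lie within $\sqrt{rh^2/8}$ of any one of
these. Hence there are $\lceil d/512\rceil$ columns which, together with zero, are
$\sqrt{rh^2/8}$-separated.

\emph{Step 3 (the two linear terms differ).} For $j\in S'$ let
$\Psi_j=\sqrt n\beta_{0j}+n^{-1/2}\sum_i\psi_{ij}$. Let $\Psi_j'$ be the same
expression with the same data and the primed parameter. In the two cases,
$\Psi_j-\Psi_j'$ equals
\[
\frac R{\sqrt n}\sum_iz_{ij}\,z_i^\top(\delta'-\delta)\qquad\text{and}\qquad
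\frac1{\sqrt n}\sum_i(y_i-Rz_{io})\,z_i^\top(\delta^j-\delta'^j),
\]
respectively. In the first case the variables $z_{ij}$, $j\in S'$, are i.i.d.\
$N(0,2)$. In the second the variables $y_i-Rz_{io}$ are i.i.d.\ $N(0,1+R^2)$. In
each case the likelihood factorizes, so these variables are independent of both
parameters and of the coordinates of $z_i$ in the groups. Conditionally on the
latter, $\Psi-\Psi'$ is a centered Gaussian vector.

Since $\Ep[zz^\top]\succeq\frac32\Id$, Lemma~\ref{lem:conc} gives
$n^{-1}\sum_i(z_i^\top u)^2\ge\|u\|^2$ for all $4r$-sparse $u$, with probability
$1-o(1)$. Step 2 and Lemma~\ref{lem:cited}(c) now yield
\[
\P\big(\|\Psi-\Psi'\|_\infty\ge cR\sqrt{rh^2\Lambda}\big)\ge3/8-o(1).
\]
The variables $\|\sqrt n\tilde\beta_{S'}-\Psi\|_\infty$ and
$\|\sqrt n\tilde\beta_{S'}-\Psi'\|_\infty$ have the same law, and their sum is at
least $\|\Psi-\Psi'\|_\infty$. The first is therefore at least
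$\frac c2R\sqrt{rh^2\Lambda}$ with probability at least $3/16-o(1)$. It is at most
$\Rem(\tilde\beta)$, and $\log M\asymp\log(ep/r)$.
\end{proof}

\end{document}
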